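\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ch}{\operatorname{Ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[On the algebraic origin of abelian relations]
{On the algebraic origin of abelian relations,\\ beyond the case of Lie and Wirtinger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-web of codimension one near a point of $\C^n$, $n\geq 2$, has an
algebraic origin as soon as it carries more than $d-n$ abelian relations. For a canonical
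non-zero space of relations, at least $2n$ of the Poincar\'e curves are cut out by iterated
integrals on algebraic varieties, and the others may be moved freely inside manifolds of the
same kind. The bound $d-n$ cannot be lowered. The case $d=2n$ is that of Lie and Wirtinger.
In the plane, all the curves are of this kind if there are $2d-5$ relations with independent
$1$-jets.

\smallskip
{\em Un $d$-tissu de codimension un de $\C^n$, $n\geq 2$, dont le rang d\'epasse $d-n$,
provient de la g\'eom\'etrie alg\'ebrique : au moins $2n$ de ses courbes de Poincar\'e sont
d\'efinies par des int\'egrales it\'er\'ees.}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Webs; Poincar\'e curves}

All objects are complex analytic, and $X$ is a small ball centred at $0\in\C^n$, $n\geq 2$.
A property holds \emph{at a general point} if it holds on a dense open set.

A $d$-web, $d>n$, is the family of foliations defined by functions $u_1,\dots,u_d$ on $X$,
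any $n$ of which have independent differentials at every point. An \emph{abelian relation}
is a $d$-tuple of forms $f_\al(u_\al)\,du_\al$ whose sum is zero. The dimension $r$ of the
space of these relations is the \emph{rank} of the web.

Let $A$ be a vector space of abelian relations. Integrating their $\al$-th components from
$0$ gives a map $\gamma_\al:X\to A^*$ which depends only on $u_\al$, and
\begin{equation}\label{sum}
\gamma_1+\cdots+\gamma_d=0.
\end{equation}
When $\gamma_\al$ is not constant, we call its image $\Gamma_\al$ a \emph{Poincar\'e curve}
attached to $A$. (The name is often given to the curve of tangent directions of
$\Gamma_\al$.) We write $\gamma'_\al,\gamma''_\al$ for the derivatives with respect to
$u_\al$, and
$$
P(x)=\C\,\gamma_1'(x)+\cdots+\C\,\gamma_d'(x)\subset A^*.
$$
The annihilator $A(x)$ of $P(x)$ consists of the relations in $A$ all of whose components
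vanish at $x$. Differentiating \eqref{sum} shows that $\dim P(x)\leq d-n$. Hence
$A(x)\neq0$ for all $x$ if $\dim A>d-n$.

\subsection{The problem of algebraization}

The equation \eqref{sum} imposes $r$ conditions on $d$ parameters and has an
$n$-dimensional family of solutions. This is a coincidence exactly when $r>d-n$, and one
would like to know what causes it.

The first case is $d=2n$, $r=n+1$, that of hypersurfaces of double translation. Lie for
$n=2$ and Wirtinger \cite{Wi} in general showed that the $\gamma_\al$ are then abelian
integrals on an algebraic curve; see \cite{Li}. For larger $d$, the classical theorems ask
for an extremal number of relations. After Bol \cite{Bo} and Chern and Griffiths \cite{CG},
Tr\'epreau \cite{Tr} proved that, for $n\geq3$ and $d\geq 2n$, a web with $2d-3n+1$
relations whose $1$-jets are independent is the web dual to a projective curve. Pirio and
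Tr\'epreau \cite{PT} treated webs of maximal rank in higher codimension.

For $n=2$ Tr\'epreau's statement is false. There are \emph{exceptional} planar webs, of
maximal rank and not dual to a curve, for every $d\geq5$ \cite{MPP}. The first one, due to
Bol, carries the five-term equation of the dilogarithm, and Griffiths \cite{Gr} asked about
the role of polylogarithms in general; see also \cite[Chapter 6]{PP}. Fazoli and Pereira
\cite{FP} recently proved that the abelian relations of a web on a projective manifold are
Liouvillian. In their theorem the web is algebraic from the start.

We consider an arbitrary germ of web, in any dimension, under the sole hypothesis $r>d-n$.

\subsection{Unipotent germs}

Bol's example shows that abelian integrals do not suffice. They have to be replaced by the
following class.

\begin{definition}\label{def}
A \emph{unipotent system of depth $\leq s$} is a finite-dimensional $\C$-vector space
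$\Theta$ of $1$-forms with a filtration
$$
0=\Theta^0\subset\Theta^1\subset\cdots\subset\Theta^s=\Theta,
\qquad d\Theta^j\subset\textstyle\bigwedge^2_\C\Theta^{j-1}.
$$
Let $\Theta$ be such a system of regular forms on a smooth affine variety $W$, with a basis
that is independent at every point. The equations $\Theta=0$ define a foliation of $W$. Let
$f:W\to\C^N$ be a regular map such that $(df,\Theta)$ has constant rank. The image under $f$
of a germ of a leaf is a germ of submanifold of $\C^N$. We say that it is \emph{unipotent,
of depth $\leq s$}.
\end{definition}

The forms of $\Theta$ are the components of a flat connection form with values in a
nilpotent Lie algebra. The leaves are therefore the level sets of iterated integrals of
length $\leq s$ of regular forms, in the sense of Chen \cite{Ch}.

Germs of depth $0$ are algebraic. The graph of the exponential has depth $1$. So has a curve
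parametrized by abelian integrals $\int\omega_j$, as one sees from the forms
$dz_j-\omega_j$. The curve $(t,a,b,c)=(t,\log t,\log(1-t),\mathrm{Li}_2\,t)$ is a leaf of
$$
\eta_1=da-\frac{dt}{t},\qquad \eta_2=db+\frac{dt}{1-t},\qquad
\eta_3=dc+b\,\frac{dt}{t}+a\,\eta_2,
$$
where $d\eta_1=d\eta_2=0$ and $d\eta_3=\eta_1\wedge\eta_2$.

On a unipotent curve, the successive derivatives of one coordinate with respect to another
are given by rational functions on $W$. So each coordinate satisfies an algebraic
differential equation with respect to any non-constant one.

\subsection{Statement of the main result}

Take for $A$ the space of all abelian relations. Outside a proper analytic subset of $X$,
the spaces $A(x)$ form a vector bundle. Let $A_0\subset A$ be the subspace spanned by its
fibres. If $r>d-n$, then $A_0\neq0$.

\begin{theorem}\label{T1}
Let $n\geq2$, and consider a $d$-web of rank $r>d-n$ near a point of $\C^n$. At a general
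point, at least $2n$ of the Poincar\'e curves attached to $A_0$ are unipotent, of depth
$\leq(d-2)/(n-1)$.
\end{theorem}

Only the hypothesis $A_0\neq0$ is used. Theorem \ref{T2} describes the remaining curves and
applies to any space of relations. Corollary \ref{plane} shows that, under Tr\'epreau's
hypothesis in dimension two, all the curves are unipotent.

The conclusion is weaker than being dual to a projective curve, as it must be. We do not
recover the theorems of \cite{Wi} and \cite{Tr}, which are more precise where they apply.
Nor do we list the unipotent configurations, so the classification of exceptional webs
remains open.

The proof combines several known ideas. That the components of an abelian relation satisfy
linear differential equations goes back to Abel \cite{Ab}, and differential modules are used
for this purpose in \cite{FP}. We turn algebraic relations between analytic functions into
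linear relations between K\"ahler differentials, as Ax does in \cite{Ax}; see also
\cite{BCFN}. Nilpotence comes from the dual of an argument of group theory: a subgroup of a
product which surjects on each pair of factors contains a term of the lower central series
\cite{BHMS}. Nilpotent groups occur in a related way in the Elekes--Szab\'o problem
\cite{BDZ}. The number $2n$ comes from an inequality of Clifford type, whose proof uses
contact loci in the manner of \cite{CC}.

\subsection{What happens if $r\leq d-n$, and for the other curves}

Take $d$ arbitrary curves in $\C^{d-n}$, through points whose sum is zero and at which the
tangent lines are in general position. The equation \eqref{sum} defines a manifold of
dimension $n$ with a $d$-web and $d-n$ relations. Nothing can be said of these curves, so
the bound on $r$ is optimal.

Above the bound, some curves may still be free. Choose any curve
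$x\mapsto(z_2,z_3,z_4)$ on the surface $1+e^{z_2}+e^{z_3}+e^{z_4}=0$, with derivatives
$z_j'$ non-zero and distinct. The planar $5$-web
$$
u_0=x,\qquad u_1=y,\qquad u_j=y+z_j(x)\quad(j=2,3,4)
$$
has four relations, the differentials of
$$
\rho_1=e^{u_1}+\cdots+e^{u_4}=0,\qquad \rho_j=u_j-u_1-z_j(u_0)=0.
$$
The differential of $\rho_1-\sum_{j\geq2}e^{u_j(p)}\rho_j$ belongs to $A(p)$. If $z_3$ is a
differentially transcendental function of $z_2$, these elements span all four relations,
which therefore lie in $A_0$, and $\Gamma_0$ is not unipotent. So $2n$ cannot be replaced by
$d$, and it is optimal for $n=2$.

\section{A more precise version of Theorem \ref{T1}}

\subsection{The structure of an arbitrary web}

Let $A\neq0$ be a space of abelian relations. We discard the foliations for which
$\gamma_\al$ is constant. This can only lower $d$, and at least $n+1$ foliations remain.
Near a general point, $(\gamma_1,\dots,\gamma_d)$ identifies $X$ with a submanifold of
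codimension $d-n$ of $\prod\Gamma_\al$.

\begin{theorem}\label{T2}
At a general point of $X$ there are unipotent germs $\wh\Gamma_\al\subset A^*$ and
$\wh X\subset\prod\wh\Gamma_\al$, of depth $\leq(d-2)/(n-1)$, such that:
\begin{enumerate}
\item $\Gamma_\al\subset\wh\Gamma_\al$ and $X\subset\wh X$;
\item $z_1+\cdots+z_d=0$ for every $(z_1,\dots,z_d)\in\wh X$;
\item $\wh X$ is transverse to $\prod\Gamma_\al$ in $\prod\wh\Gamma_\al$.
\end{enumerate}
\end{theorem}

Let $c$ be the codimension of $\wh X$ in $\prod\wh\Gamma_\al$. By (3), the intersection
$\wh X\cap\prod\Gamma_\al$ is a manifold of dimension $d-c$, and it contains $X$. Also by
(3), a vector tangent to $\prod\wh\Gamma_\al$ is the sum of a vector tangent to $\wh X$ and
a vector tangent to $\prod\Gamma_\al$. Using (2), we get
\begin{equation}\label{cons}
c\leq d-n,\qquad T_{\gamma_\al(x)}\wh\Gamma_\al\subset P(x)
\end{equation}
for all $x\in X$ near the point considered.

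Conversely, replace the $\Gamma_\al$ by any curves drawn on the $\wh\Gamma_\al$, through the
same points and with the same tangents. Their product cuts $\wh X$ along a manifold of
dimension $d-c\geq n$ on which \eqref{sum} holds. Thus the coincidence is entirely accounted
for by the unipotent germs, and the choice of the curves inside them plays no part.

\subsection{Webs all of whose curves are unipotent}

Put $l_\al=du_\al(x)$. We regard tangent vectors at $x$ as linear forms on the cotangent
space. Differentiating \eqref{sum} once and twice gives
\begin{equation}\label{triv}
\sum_\beta\lambda(l_\beta)\,\gamma'_\beta=0,\qquad
\sum_\beta Q(l_\beta)\,\gamma''_\beta\equiv0\mod P(x),
\end{equation}
for every linear form $\lambda$ and every quadratic form $Q$.

\begin{corollary}\label{plane}
Let $A$ be the space of all abelian relations. Suppose that, at a general point,
\eqref{triv} lists all the linear relations between the $\gamma'_\beta$, and between the
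$\gamma''_\beta$ modulo $P(x)$. Suppose also that $n=2$, or that the $l_\beta$ lie on no
cubic cone. Then $X$ and all the $\Gamma_\al$ are unipotent at a general point.
\end{corollary}

For $n=2$ the hypothesis says that the web has $(d-2)+(d-3)=2d-5$ relations with independent
$1$-jets. This is the hypothesis of \cite{Tr}, and every exceptional web satisfies it. For
$n\geq3$ the corollary covers the ordinary webs of maximal rank of \cite{CL} when
$d\geq\binom{n+2}{3}$.

\begin{proof}
No $\gamma'_\al$ is zero, since a linear form that vanishes at $d-1\geq n$ of the $l_\beta$
is zero. Let $v$ be a vector field along $\Gamma_\al$, tangent to $\wh\Gamma_\al$. By
\eqref{cons} we can write $v=\sum c_\beta\gamma'_\beta$ with holomorphic $c_\beta$. As $v$
depends only on $u_\al$, its derivative along $\xi\in\ker l_\al$ is zero, so
$\sum c_\beta\,\xi(l_\beta)\gamma''_\beta\in P(x)$. Hence there is a quadratic form $Q_\xi$
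with
$$
c_\beta\,\xi(l_\beta)=Q_\xi(l_\beta),\qquad\beta=1,\dots,d.
$$
Fix $\xi\in\ker l_\al$ with $\xi(l_\beta)\neq0$ for $\beta\neq\al$. We claim that $\xi$
divides $Q_\xi$. If $n=2$, this is because $Q_\xi(l_\al)=0$. If $n\geq3$, take
$\xi'\in\ker l_\al$ independent of $\xi$. The cubic $\xi'Q_\xi-\xi Q_{\xi'}$ vanishes at all
the $l_\beta$, so it is zero, and the claim follows.

Writing $Q_\xi=\xi\lambda$, we get $c_\beta=\lambda(l_\beta)$ for $\beta\neq\al$. By
\eqref{triv}, $v$ is a multiple of $\gamma'_\al$. Thus $\wh\Gamma_\al=\Gamma_\al$. Finally
$\dim P(x)=d-n$ and (2) give $\dim\wh X\leq n$, so $\wh X=X$.
\end{proof}

\subsection{Products of arbitrary germs}

Theorem \ref{T2} depends neither on the linearity of \eqref{sum} nor on the $\Gamma_\al$
being curves. We prove it in the following form, which also covers functional relations on
webs of higher codimension.

\begin{theorem}\label{T3}
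Let $Z_\al\subset\C^{n_\al}$, $1\leq\al\leq d$, be submanifolds, and let $X$ be a connected
submanifold of $\prod Z_\al$. Suppose that, for some $k$ with $2\leq k\leq d$, the
projection of $X$ to the product of any $k$ factors is a submersion. Put
$s=\lfloor(d-2)/(k-1)\rfloor$. At a general point of $X$ there are unipotent germs
$\wh Z_\al\supset Z_\al$ and $\wh X\supset X$, of depth $\leq s$, such that:
\begin{enumerate}
\item[(a)] $\wh X$ is contained in $\prod\wh Z_\al$ and in the Zariski closure of $X$;
\item[(b)] $\wh X$ is transverse to $\prod Z_\al$ in $\prod\wh Z_\al$.
\end{enumerate}
Given a linear map $\ell$ on $\prod\C^{n_\al}$, one may require moreover that:
\begin{enumerate}
\item[(c)] the rank of $\ell$ on the tangent space of $\prod\wh Z_\al$ is constant along
$\wh X$.
\end{enumerate}
\end{theorem}

Theorem \ref{T2} is the case $Z_\al=\Gamma_\al$, $k=n$. Sections 3 to 5 prove Theorem
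\ref{T3}, and Section 6 deduces Theorem \ref{T1}.

\section{Differential conditions: basic forms}

\subsection{The conormal module}

Let $U$ be a connected coordinate open set of a manifold, and let $\M(U)$ be its field of
meromorphic functions. Let $\Omega(U)$ be the space of K\"ahler differentials over $\C$ of
the \emph{abstract} field $\M(U)$. We write $\delta$ for the differential of its exterior
algebra. In characteristic zero, algebraically independent elements have linearly
independent differentials. We use two consequences of this.
\begin{itemize}
\item For a subfield $L\supset\C$, the map $\Omega_{L/\C}\otimes_L\M(U)\to\Omega(U)$ is
injective.
\item For subfields that are algebraically independent over $\C$, the images of these maps
are in direct sum.
\end{itemize}

The map $\ev$, which sends $g\,\delta h$ to the meromorphic form $g\,dh$, has a kernel
$N(U)$. If $x_1,\dots,x_n$ are the coordinates, then
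$\Omega(U)=N(U)\oplus\bigoplus\M(U)\,\delta x_\mu$.

A meromorphic vector field $\xi$ is a derivation of $\M(U)$. It defines a contraction
$i_\xi$ and a Lie derivative $L_\xi=i_\xi\delta+\delta i_\xi$, which satisfy Cartan's
identities. The space $N(U)$ is the common kernel of the $i_\xi$. For $\eta\in N(U)$ we have
$L_\xi\eta=i_\xi\delta\eta$. This lies in $N(U)$ and is $\M(U)$-linear in $\xi$. So $N(U)$
is a vector space, of infinite dimension, with an integrable connection. We call its
horizontal elements \emph{basic forms}.

Let $u=(u^1,\dots,u^m):U\to U'$ be a submersion. The pull-back $u^*$ commutes with $\delta$
and $\ev$. For $\eta\in N(U')$, the chain rule gives
\begin{equation}\label{chain}
L_\xi(u^*\eta)=\sum_j(\xi u^j)\;u^*(L_{\partial_j}\eta).
\end{equation}
In particular the pull-back of a basic form is basic.

\subsection{Notation; shrinking}

We place ourselves in the situation of Theorem \ref{T3}, and now write $u_\al:X\to Z_\al$
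for the projections. We choose connected coordinate open sets $U\subset X$ and
$U_\al\subset Z_\al$ with $u_\al(U)\subset U_\al$, and put $\M=\M(U)$, $N=N(U)$. We identify
forms on $U_\al$ with their pull-backs, and set
$$
N_\al=N(U_\al)\otimes_{\M(U_\al)}\M\subset N.
$$
Since $u_\al$ is a submersion, $N_\al$ is the kernel of $\ev$ on $\M\cdot\Omega(U_\al)$.

Meromorphic functions of separate variables are algebraically independent. The hypothesis on
$X$ therefore gives:
\begin{equation}\label{indep}
\text{any $k$ of the subspaces $N_\al$ of $N$ are in direct sum.}
\end{equation}

To \emph{shrink} is to replace $U$ and the $U_\al$ by smaller non-empty open sets of the
same kind. This extends the fields, and preserves all identities and all linear independence.
Since the $u_\al$ are open maps, we can avoid in this way any proper analytic subset of $U$
or of $U_\al$. Each argument below shrinks finitely many times.

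\subsection{Horizontal elements}

We recall two facts on a vector space over $\M(U)$ with an integrable connection.
\begin{itemize}
\item Horizontal elements that are independent over $\C$ are independent over $\M(U)$. To see
this, differentiate a shortest relation in which one coefficient equals $1$.
\item If the space has finite dimension, it has a horizontal basis after shrinking. This is
Frobenius' theorem, applied away from the poles.
\end{itemize}

\begin{lemma}\label{basic}
\textup{(i)} After shrinking, a horizontal element of $N_\al$ is a basic form on $U_\al$.

\textup{(ii)} Let $\beta$ be a basic form on $U_\al$. After shrinking, there is a
finite-dimensional $\C$-space $B$ of basic forms on $U_\al$ such that
$\delta\beta\in\bigwedge^2_\C B$.
\end{lemma}

\begin{proof}
(i) Write the element as $\sum a_j\eta_j$, with $\eta_j\in N(U_\al)$ independent. By
\eqref{chain}, a vector field tangent to the fibres of $u_\al$ kills the $\eta_j$, so it
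kills the $a_j$. Locally the $a_j$ are thus functions on $U_\al$. The resulting element of
$N(U_\al)$ is horizontal, by \eqref{chain} again.

(ii) We have $i_\xi\delta\beta=0$ and $L_\xi\delta\beta=0$ for all $\xi$. So $\delta\beta$
is a horizontal element of $\bigwedge^2N(U_\al)$. Viewing it as an antisymmetric tensor,
write it as $\sum e_a\otimes f_a$, where $(e_a)$ and $(f_a)$ are two bases of the same
finite-dimensional subspace $S$. Reduce the identity
$$
\sum L_\xi e_a\otimes f_a+\sum e_a\otimes L_\xi f_a=0
$$
modulo $S$ in the first factor. We get $L_\xi e_a\in S$. After shrinking, $S$ therefore has
a horizontal basis. In this basis the horizontal tensor $\delta\beta$ has constant
coefficients.
\end{proof}

\section{Beginning of the proof: every relation is unipotent}

\subsection{Statement of the main lemma}

We apply the term \emph{unipotent system} to spaces of basic forms as well, with $\delta$ in
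place of $d$. A sum of unipotent systems of depth $\leq s$ is again one.

\begin{lemma}\label{main}
Let $\theta_\al\in N_\al$ satisfy $\theta_1+\cdots+\theta_d=0$. After shrinking, there are
unipotent systems $\Theta_\al$ of basic forms on $U_\al$, of depth $\leq s$, such that
$\theta_\al\in\M\cdot\Theta_\al$.
\end{lemma}

We first reduce to the case where the $\theta_\al$ are basic, and then treat that case.

\subsection{Reduction to basic forms}

Let $\D$ be the ring of differential operators on $U$ with coefficients in $\M$. Its graded
ring for the filtration by order is a polynomial ring over $\M$. A finitely generated
$\D$-module $E$ has a characteristic variety $\Ch E$, the support of the graded module of
any good filtration. It is a cone in the cotangent space, over the algebraic closure of
$\M$. We use two standard facts, see \cite[Appendix D]{HTT}. If $E'\subset E$, then
$\Ch E=\Ch E'\cup\Ch(E/E')$. The module $E$ has finite dimension over $\M$ if and only if
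$\Ch E\subset\{0\}$.

Write $\theta_\al$ as a combination of finitely many $\eta_j\in N(U_\al)$, and let
$E_\al=\sum\D\eta_j\subset N_\al$. Consider the good filtration of $E_\al$ defined by these
generators. By \eqref{chain}, and because $u_\al$ is a submersion, its $m$-th step is
spanned over $\M$ by the derivatives of order $\leq m$ of the $\eta_j$, computed on $U_\al$.
So each step is stable under the vector fields tangent to the fibres of $u_\al$. The symbols
of these vector fields thus annihilate the graded module, and
$$
\Ch E_\al\subset L_\al,
$$
where $L_\al$ is the conormal space of the fibres of $u_\al$.

Since $k\geq2$, we have $L_\al\cap L_\beta=0$ for $\al\neq\beta$. Now $\D\theta_\al$ is
contained both in $E_\al$ and in $\sum_{\beta\neq\al}E_\beta$. Hence
$$
\Ch(\D\theta_\al)\subset L_\al\cap\bigcup_{\beta\neq\al}L_\beta=\{0\},
$$
and $\D\theta_\al$ has finite dimension.

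It follows that the submodule of $\bigoplus N_\al$ generated by $(\theta_1,\dots,\theta_d)$
has finite dimension. All its elements have sum zero. After shrinking it has a horizontal
basis, and by Lemma \ref{basic}(i) this basis consists of $d$-tuples of basic forms on the
$U_\al$. It is enough to prove Lemma \ref{main} for each of them.

\subsection{The depth}

Let $\beta_\al$ be basic forms on $U_\al$ with $\sum\beta_\al=0$. Applying Lemma
\ref{basic}(ii) finitely many times, we find finite-dimensional spaces of basic forms on
$U_\al$,
$$
\beta_\al\in B^1_\al\subset B^2_\al\subset\cdots\subset B^{s+1}_\al,
\qquad\delta B^j_\al\subset\textstyle\bigwedge^2_\C B^{j+1}_\al\quad(j\leq s).
$$
Put $B^j=\sum_\al B^j_\al\subset N$. These spaces consist of basic forms, so
$\bigwedge^2_\C B^{j+1}$ injects into $\bigwedge^2_\M N$. Therefore $\delta$ defines a
$\C$-linear map $B^j\to B^{j+1}\otimes_\C B^{j+1}$ with antisymmetric values. Define its
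iterates by
$$
\Delta_1=\mathrm{id},\qquad\Delta_{j+1}=(\Delta_j\otimes\mathrm{id})\circ\delta.
$$
By linearity,
\begin{equation}\label{tens}
\sum_\al\Delta_{s+1}\beta_\al=0,\qquad
\Delta_{s+1}\beta_\al\in(B^{s+1}_\al)^{\otimes(s+1)}.
\end{equation}

Fix $\al$. Since $(s+1)(k-1)\geq d-1$, the other indices can be divided into $s+1$ sets
$J_1,\dots,J_{s+1}$, each with at most $k-1$ elements. By \eqref{indep}, there is a linear
map $\pi_i:B^{s+1}\to B^{s+1}_\al$ which is the identity on $B^{s+1}_\al$ and is zero on
$B^{s+1}_{\al'}$ for $\al'\in J_i$. The map $\pi_1\otimes\cdots\otimes\pi_{s+1}$ kills every
term of \eqref{tens} except that of index $\al$, which it fixes. Hence
$$
\Delta_{s+1}\beta_\al=0.
$$

It remains to check that, if $\beta\in B^i_\al$ with $i+j\leq s+1$ and
$\Delta_{j+1}\beta=0$, then $\beta$ belongs to a unipotent system on $U_\al$ of depth
$\leq j$. This is clear for $j=0$. For $j\geq1$, write $\delta\beta=\sum e_a\otimes f_a$,
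where $(e_a)$ and $(f_a)$ are two bases of the same subspace $S\subset B^{i+1}_\al$. From
$\sum\Delta_je_a\otimes f_a=0$ we get $\Delta_je_a=0$. By induction, $S$ lies in a unipotent
system $\Theta$ of depth $\leq j-1$. Then $\Theta+\C\beta$ is unipotent of depth $\leq j$.
This proves Lemma \ref{main}.\qed

\section{Continuation of the proof: construction of the unipotent germs}

Fix a non-empty open subset $X_0$ of $X$. We show that the conclusion of Theorem \ref{T3}
holds on some non-empty open subset of $X_0$.

\subsection{Choice of the systems}

Let $z_\al=(z^j_\al)$ be the coordinates of $\C^{n_\al}$, restricted to $U_\al$. Let
$G_\al\subset\Omega(U_\al)$ be the subspace spanned by the $\delta z^j_\al$. Among all
choices of $U\subset X_0$, of the $U_\al$, and of unipotent systems $\Theta_\al$ of basic
forms on $U_\al$ of depth $\leq s$, we take one for which
$$
\sum_\al\dim_{\M(U_\al)}\big(G_\al\cap\M(U_\al)\cdot\Theta_\al\big)
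$$
is largest. This is possible since the sum is at most $\sum n_\al$. Put
$\Theta=\sum\Theta_\al$. It is a unipotent system of basic forms on $U$, of depth $\leq s$.

\begin{lemma}\label{max}
Let $\theta_\al\in\M\cdot G_\al$ satisfy $\ev\theta_\al=0$ and
$\sum\theta_\al\in\M\cdot\Theta$. Then $\theta_\al\in\M\cdot\Theta_\al$ for every $\al$.
\end{lemma}

\begin{proof}
Write $\sum\theta_\al=\sum\theta'_\al$ with $\theta'_\al\in\M\cdot\Theta_\al$, and apply
Lemma \ref{main} to the elements $\theta_\al-\theta'_\al$ of $N_\al$. After shrinking, we
have $\theta_\al\in\M\cdot\Theta'_\al$ for unipotent systems $\Theta'_\al\supset\Theta_\al$
of depth $\leq s$. Intersection of subspaces commutes with extension of scalars, so
maximality gives
$$
\M\cdot G_\al\cap\M\cdot\Theta'_\al=\M\cdot G_\al\cap\M\cdot\Theta_\al.
$$
Thus $\theta_\al\in\M\cdot\Theta_\al$ after shrinking. As shrinking preserves linear
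independence, this was already true before.
\end{proof}

\subsection{Algebraic models}

Let $R_\al\subset\M(U_\al)$ be a finitely generated $\C$-algebra which contains the
$z^j_\al$ and the functions needed to write a basis of $\Theta_\al$. After inverting one
element, we may assume that $W_\al=\operatorname{Spec}R_\al$ is smooth, and that
$\Theta_\al$ and $(dz_\al,\Theta_\al)$ have constant rank on it.

Regular forms on $W_\al$ inject into the exterior algebra of $\Omega(U_\al)$, their exterior
derivative corresponding to $\delta$. So $\Theta_\al$ is a unipotent system on $W_\al$. A
basis of $\Theta_\al$ is independent over $\M(U_\al)$, hence at every point of $W_\al$.

Let $R\subset\M$ be the algebra generated by the $R_\al$, and put $z=(z_1,\dots,z_d)$. We
invert an element of $R$ so that $W=\operatorname{Spec}R$ has the same properties with
respect to $\Theta$ and $z$. There are regular maps $p_\al:W\to W_\al$. We arrange as well
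that the rank of $\ell$ on
$$
\bigoplus_\al dz_\al\big(\ker\Theta_\al(p_\al(w))\big)
$$
does not depend on $w\in W$.

The inclusions of $R_\al$ and $R$ in fields of meromorphic functions define maps
$\varphi_\al:U_\al\to W_\al$ and $\varphi:U\to W$, holomorphic outside proper analytic
subsets. They satisfy $p_\al\circ\varphi=\varphi_\al\circ u_\al$. The maps
$z_\al\circ\varphi_\al$ and $z\circ\varphi$ are the given embeddings. The pull-back of a
regular form by $\varphi_\al$ or $\varphi$ is its image under $\ev$. In particular
$\varphi_\al^*\Theta_\al=0$ and $\varphi^*\Theta=0$.

Let $x\in U$ be a point at which $\varphi$ and the $\varphi_\al\circ u_\al$ are holomorphic.
Then $\varphi$ maps a neighbourhood of $x$ into a leaf $\mathcal L$ of $\Theta$. Likewise
$\varphi_\al$ maps a neighbourhood of $u_\al(x)$ into a leaf $\mathcal L_\al$ of
$\Theta_\al$. We define the unipotent germs
$$
\wh X=z(\mathcal L)\supset X,\qquad\wh Z_\al=z_\al(\mathcal L_\al)\supset Z_\al.
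$$
Since $p_\al(\mathcal L)\subset\mathcal L_\al$, we have $\wh X\subset\prod\wh Z_\al$. A
polynomial in $z$ which vanishes on $X$ is zero in $R$, so it vanishes on $\wh X$. This
gives (a), and (c) follows from the choice of $W$.

\subsection{Transversality}

We must show that a covector $\zeta=(\zeta_1,\dots,\zeta_d)$ of $\prod\C^{n_\al}$ which is
conormal at $x$ to $\prod Z_\al$ and to $\wh X$ is conormal to $\prod\wh Z_\al$. The two
hypotheses on $\zeta$ are:
\begin{itemize}
\item $\zeta_\al$ vanishes on the tangent space of $Z_\al$ at $u_\al(x)$;
\item $z^*\zeta$ lies in the span of $\Theta$ in the cotangent space of $W$ at $\varphi(x)$.
\end{itemize}
These are linear equations with coefficients meromorphic in $x$. Choose a basis over $\M$ of
their meromorphic solutions. For $x$ outside a proper analytic subset, the values of this
basis span the solutions at $x$.

Let $\zeta$ belong to the basis, and put
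$\theta_\al=\sum_j\zeta_{\al j}\,\delta z^j_\al\in\M\cdot G_\al$. The meromorphic sections
of $\varphi^*T^*W$ form the subspace $\Omega_{R/\C}\otimes_R\M$ of $\Omega(U)$. So the two
hypotheses read $\ev\theta_\al=0$ and $\sum\theta_\al\in\M\cdot\Theta$. By Lemma \ref{max},
$\theta_\al\in\M\cdot\Theta_\al$.

This is an identity between meromorphic sections of $(\varphi_\al\circ u_\al)^*T^*W_\al$.
Outside the poles of its coefficients, it says that $z_\al^*\zeta_\al$ vanishes on the
tangent space of $\mathcal L_\al$. That is, $\zeta_\al$ is conormal to $\wh Z_\al$. So (b)
holds outside a proper analytic subset of $U$. Theorems \ref{T3} and \ref{T2} are
proved.\qed

\section{End of the proof}

\subsection{An inequality of Clifford type}

We still have to show that many of the $\wh\Gamma_\al$ are curves. This is a question of
local differential geometry, in which unipotence plays no role.

\begin{proposition}\label{cliff}
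Let $Z_1,\dots,Z_d$ be connected submanifolds of a finite-dimensional vector space $E$, of
dimensions $m_\al\geq1$. Let $M\subset\prod Z_\al$ be a connected submanifold of codimension
$c$ on which $z_1+\cdots+z_d=0$. Suppose that the spaces $P(z)=\sum T_{z_\al}Z_\al$,
$z\in M$, have constant dimension, and that their intersection is zero. Then
$$
2c\geq\sum_\al\min(m_\al,2).
$$
\end{proposition}

When the $Z_\al$ are germs of one curve in its Jacobian and $M$ is a special linear series,
the inequality $2c\geq d$ is Clifford's theorem. What we need is the extra contribution of
the factors that are not curves.

\subsection{A first estimate}

For a family of connected submanifolds $C_\al$ of $E$ and a set $S$ of indices, let
$\Lambda_S$ be the linear span of the differences $z-z'$, where $z,z'\in C_\al$ and
$\al\in S$. It does not change when the $C_\al$ are replaced by non-empty open subsets.

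\begin{lemma}\label{weak}
Let $M'\subset\prod_{\al\in I}C_\al$ be a submanifold of codimension $\lambda$ on which
$\sum z_\al$ is constant. There is a subset $S\subset I$ such that
$\lambda\geq\dim\Lambda_S+\frac12|I\setminus S|$.
\end{lemma}

\begin{proof}
We argue by induction on $|I|$. Choose $z^0\in M'$ near which the projections to all partial
products have constant rank. Put $Q=\sum T_{z^0_\al}C_\al\subset\Lambda_I$. The differential
of the sum vanishes on the tangent space of $M'$, so $\dim Q\leq\lambda$. If $Q=\Lambda_I$,
take $S=I$.

Otherwise, choose $\omega\in E^*$ which vanishes on $Q$ but not on $\Lambda_I$. The set $J$
of indices $\al$ such that $\omega$ is not constant on $C_\al$ is not empty. Let
$g_1=\cdots=g_\mu=0$ be independent local equations of the projection of $M'$ to
$\prod_JC_\al$. The function
$$
F=\sum_{\al\in J}\omega(z_\al-z^0_\al)
$$
vanishes on this projection, so $F=\sum g_jh_j$. It is critical at $z^0$, so the $h_j$
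vanish there. The critical set of $F$ contains $\{g=h=0\}$, and thus has codimension
$\leq2\mu$ at $z^0$. But it is the product of the critical sets of $|J|$ non-constant
functions. Hence $\mu\geq|J|/2$.

The fibre of the projection through $z^0$ has codimension $\lambda-\mu$ in
$\prod_{I\setminus J}C_\al$, and the sum is constant on it. The induction hypothesis,
applied to this fibre, gives $S$.
\end{proof}

\subsection{The contact loci}

We take up the notation of Proposition \ref{cliff}. The pairs $(z,\omega)\in M\times E^*$
such that $\omega$ vanishes on $P(z)$ form a vector bundle $\widetilde M$. We work near a
general point of $\widetilde M$. Finitely many ranks and dimensions occur below, and we
assume that all of them are constant near that point.

Let $Y\subset E^*$ be the image of the germ of $\widetilde M$. Since $\bigcap P(z)=0$,
analytic continuation shows that
\begin{equation}\label{span}
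\text{no non-zero vector of $E$ is annihilated by all $\omega\in Y$.}
\end{equation}
For $\omega\in Y$, let $M_\omega\subset M$ be the fibre over $\omega$, and let $\nu$ be its
codimension in $M$. Let $\mathcal C_\al$ be the image of $\widetilde M$ in $Y\times Z_\al$.
Its fibre $C_\al=C_\al(\omega)$ is the projection of $M_\omega$ to $Z_\al$. We write $e_\al$
for the codimension of $C_\al$ in $Z_\al$, and $\lambda$ for the codimension of $M_\omega$
in $\prod C_\al$. Computing $\dim M_\omega$ in two ways, we find
\begin{equation}\label{count}
c=\sum_\al e_\al-\nu+\lambda.
\end{equation}

The restriction of $\omega$ to $Z_\al$ is critical at every point of $C_\al(\omega)$. It
therefore takes a constant value $h_\al(\omega)$ there, and $\omega$ annihilates the spaces
$\Lambda_S=\Lambda_S(\omega)$. By \eqref{span}, the function
$$
f_\al(\omega,z)=\langle\omega,z\rangle-h_\al(\omega)
$$
is not identically zero on $Y\times Z_\al$. In particular $e_\al\geq1$.

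For a set $S$ of indices, let $p_S$ be the rank of the natural map
$$
T_zM\longrightarrow\bigoplus_{\al\in S}T_{z_\al}Z_\al/T_{z_\al}C_\al.
$$

\begin{lemma}\label{iso}
For every $S$ we have $\nu\leq p_S+\frac12\sum_{\al\notin S}e_\al$.
\end{lemma}

\begin{proof}
Let $H_\al$ be the Hessian of $\omega|_{Z_\al}$ at the critical point $z_\al$. Its kernel
contains $TC_\al$, so its rank is at most $e_\al$. Since $\sum\omega(z_\al)=0$ on $M$, the
quadratic form $\bigoplus H_\al$ vanishes on $TM$.

A vector $(v,\dot\omega)$ tangent to $\widetilde M$ satisfies
$$
\dot\omega|_{TZ_\al}+H_\al(v_\al,\cdot)=0,\qquad\al=1,\dots,d.
$$
If $v_\al\in\ker H_\al$ for all $\al$, then $\dot\omega$ vanishes on $P(z)$. In that case
$(v,0)$ is also tangent to $\widetilde M$, so $v\in TM_\omega$. The converse is clear. Thus
$TM_\omega$ is the kernel of the map $TM\to\bigoplus TZ_\al/\ker H_\al$.

Let $V\subset TM$ be the subspace on which $v_\al\in TC_\al$ for all $\al\in S$. It has
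codimension $p_S$ and contains $TM_\omega$. By what precedes, $V/TM_\omega$ is an isotropic
subspace of the non-degenerate quadratic space
$\bigoplus_{\al\notin S}TZ_\al/\ker H_\al$. Its dimension $\nu-p_S$ is therefore at most
$\frac12\sum_{\al\notin S}e_\al$.
\end{proof}

\subsection{Contact along a divisor}

Let $D$ be the set of indices such that $e_\al=1$ and $m_\al\geq2$.

\begin{lemma}\label{div}
If $S\subset D$, then $p_S\leq\dim\Lambda_S$.
\end{lemma}

\begin{proof}
For $\al\in D$, the function $f_\al$ vanishes to some order $q_\al\geq2$ along the
hypersurface $\mathcal C_\al$. At our general point we can write $f_\al=\sigma_\al^{q_\al}$,
where $\sigma_\al(\omega,z)$ is a reduced equation of $\mathcal C_\al$. Number the elements
of $S$ as $1,\dots,t$, so that $q_1\geq\cdots\geq q_t$.

A vector $\xi$ tangent to $Y$ at $\omega$ defines a function $\xi\sigma_i$ on
$C_i(\omega)$. Let $K_j\subset TY$ be the subbundle on which these functions vanish
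identically for all $i\leq j$. Put $\Lambda_j=\Lambda_{\{1,\dots,j\}}$, $K_0=TY$ and
$\Lambda_0=0$.

If $(v,\dot\omega)$ is tangent to $\widetilde M$, then
$\dot\omega\sigma_i+d_z\sigma_i(v_i)=0$. So $\dot\omega\in K_t$ implies $v_i\in TC_i$ for
all $i\in S$. Hence $p_S$ is at most the corank of $K_t$ in $TY$. It suffices to prove, for
each $j$, that
\begin{equation}\label{step}
p:=\operatorname{rank}K_{j-1}-\operatorname{rank}K_j\leq\dim\Lambda_j-\dim\Lambda_{j-1}.
\end{equation}
We may assume $p\geq1$. Let $\Sigma$ be the space of the functions $\xi\sigma_j$ on
$C_j(\omega)$, for $\xi\in T_\omega Y$. Let $\Sigma'\subset\Sigma$ be the subspace, of
dimension $p$, obtained for $\xi\in K_{j-1}$. Put $q=q_j$.

\smallskip
\emph{First case: $\dim\Sigma\geq2$.} Take independent $a_0,a_1\in\Sigma$. The ratio
$a_1/a_0$ is not constant, so the meromorphic functions $(a_0+\tau a_1)^{1-q}$, $\tau\in\C$,
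are linearly independent. They cannot all lie in $\Sigma'$. Hence there is a non-zero
$a\in\Sigma$ such that $a^{q-1}\Sigma'$ contains no non-zero constant. Let $\xi'$ be a
vector field on $Y$ that gives $a$ at $\omega$.

For a local section $\xi$ of $K_{j-1}$, differentiate the inclusion $\omega:Y\to E^*$ to
obtain the covector $\psi=\xi'^{\,q-1}\xi\,\omega$. For each $i\in S$, the restriction of
$\psi$ to $Z_i$ equals $\xi'^{\,q-1}\xi(\sigma_i^{q_i})$ up to an additive constant.

If $i<j$, then $\xi\sigma_i$ is divisible by $\sigma_i$, so $\xi(\sigma_i^{q_i})$ is
divisible by $\sigma_i^{q_i}$. Since $q-1<q_i$, the covector $\psi$ is constant on $C_i$. It
therefore annihilates $\Lambda_{j-1}$. On $C_j$, it equals
$q!\,a^{q-1}\,\xi\sigma_j$ up to an additive constant. By the choice of $a$, we obtain in
this way $p$ covectors which vanish on $\Lambda_{j-1}$ and are independent on $\Lambda_j$.
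This gives \eqref{step}.

\smallskip
\emph{Second case: $\dim\Sigma=p=1$.} The vector fields $\xi$ on $Y$ such that $\xi\sigma_j$
vanishes on $\mathcal C_j$ form an integrable distribution of corank one. If $\tau$ is a
first integral of it, $C_j(\omega)$ depends only on $\tau(\omega)$. Let $L$ be the sum of
the spaces $\Lambda_{\{j\}}$ over all values of $\tau$. By analytic continuation, $L$ does
not change when $\tau$ is restricted to a smaller disc. It is not zero, because
$\dim C_j=m_j-1\geq1$.

Suppose that \eqref{step} fails. Then $\Lambda_j(\omega)=\Lambda_{j-1}(\omega)$ for all
$\omega$ near our point. Choose a section $\xi$ of $K_{j-1}$ with $\xi\tau\neq0$. Along the
trajectory of $\xi$ through any $\omega$, the manifolds $C_1,\dots,C_{j-1}$ stay fixed,
while $\tau$ describes a disc. It follows that $L\subset\Lambda_{j-1}(\omega)\subset
\ker\omega$ for every $\omega$. This contradicts \eqref{span}.
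\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{cliff}]
Apply Lemma \ref{weak} to $M_\omega\subset\prod C_\al$, and replace the set it provides by
its intersection $S$ with $D$. We get
$$
\lambda\geq\dim\Lambda_S+\tfrac12|D\setminus S|.
$$
Lemmas \ref{iso} and \ref{div} give
$$
\nu\leq\dim\Lambda_S+\tfrac12\sum_{\al\notin S}e_\al.
$$
We substitute in \eqref{count} and use $e_\al=1$ for $\al\in D$:
$$
c\;\geq\;\sum_{\al\in S}e_\al+\tfrac12\sum_{\al\notin S}e_\al+\tfrac12|D\setminus S|
\;=\;|D|+\tfrac12\sum_{\al\notin D}e_\al.
$$
For $\al\notin D$ we have $e_\al\geq\min(m_\al,2)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the space of relations $A_0\neq0$, and keep only the $d'\leq d$ foliations that occur
in it. By the definition of $A_0$ and analytic continuation, the spaces $A(x)$ span $A_0$
even when $x$ is confined to a small open set of general points. So the corresponding spaces
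$P(x)\subset A_0^*$ have intersection zero.

Apply Theorem \ref{T3} to $X\subset\prod\Gamma_\al$, with $k=n$ and with the sum map as
$\ell$. We obtain the germs $\wh\Gamma_\al$ and $\wh X$ of Theorem \ref{T2}. By (c), the
space $\sum T\wh\Gamma_\al$ has constant dimension along $\wh X$. By \eqref{cons}, it equals
$P(x)$ at the points of $X$. Proposition \ref{cliff} therefore applies to $M=\wh X$.

Let $d_1$ be the number of the $\wh\Gamma_\al$ that have dimension one. The proposition and
\eqref{cons} give
$$
2d'-d_1\leq2c\leq2(d'-n),
$$
that is, $d_1\geq2n$. For these indices $\Gamma_\al=\wh\Gamma_\al$ is unipotent, of depth at
most $(d'-2)/(n-1)\leq(d-2)/(n-1)$.
\end{proof}

\end{document}
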